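\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand\bE{\mathbb{E}}
\newcommand\bH{\mathbb{H}}
\newcommand\bM{\mathbb{M}}
\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\cD{\mathcal{D}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cL{\mathcal{L}}
\renewcommand\Re{\operatorname{Re}}

\begin{document}

\title[A short proof of $L_p$-estimates for nonlocal equations]
{A short proof of the $L_p$-estimates for nonlocal equations with general L\'evy measures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider parabolic equations driven by a nonlocal operator of order $\sigma\in(0,2)$ whose L\'evy measure may be singular and is only measurable in time. Dong and Ryu proved that such operators are continuous from $H^\sigma_p$ to $L_p$ and that the equations are uniquely solvable, with maximal $L_p$ regularity. We give a short proof of their theorem. After a multiple of the fractional Laplacian is added to the operator, a random translation reduces the problem to the fractional heat equation. The added term is then removed by the Riesz--Thorin theorem. The same argument gives the continuity of the operators and the a priori estimate, for all $p$ and $\sigma$ at once.
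\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{eq}
\partial_t u=L_tu-\lambda u+f\quad\text{in }\bR^d_T:=(0,T)\times\bR^d,\qquad u(0,\cdot)=0,
\end{equation}
with $\lambda\ge0$, for the nonlocal operator
\begin{equation}\label{op}
L_tv(x)=\int_{\bR^d}\big(v(x+y)-v(x)-y^{(\sigma)}\cdot\nabla v(x)\big)\,\nu_t(dy)
\end{equation}
of order $\sigma\in(0,2)$. The vector $y^{(\sigma)}$ equals $0$, $y1_{|y|\le1}$, or $y$ according as $\sigma<1$, $\sigma=1$, or $\sigma>1$.

The operators $L_t$ generate a process with independent increments, whose jumps at time $t$ have intensity $\nu_t$. The measures considered here (see Assumption \ref{levy}) need not have densities. Besides $|y|^{-d-\sigma}dy$, they include the purely atomic example
\begin{equation}\label{atomic}
\sum_{i=1}^d\sum_{k\in\bZ}2^{-k\sigma}\big(\delta_{2^ke_i}+\delta_{-2^ke_i}\big)
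\end{equation}
from \cite{DR25}, and they may change with $t$ in an arbitrary measurable way.

Sobolev estimates for measures of the form $a(t,y)|y|^{-d-\sigma}dy$ were obtained in \cite{MP92,MP14,DL23}, and in \cite{DK12} for elliptic equations. Zhang \cite{Z13} allowed singular measures lying between two stable L\'evy measures. Mikulevi\v{c}ius and Phonsom \cite{MP17} treated scalable, time-independent measures by estimating transition densities and verifying H\"ormander's condition. Multipliers obtained by modulating the jumps of a given L\'evy process were studied in \cite{BB07,BHV26}. For recent work on $x$-dependent kernels, see \cite{CKP26,DJK26}, and for fractional time derivatives, see \cite{DR26}.

In the generality considered here, the $L_p$ theory of \eqref{eq} is due to Dong and Ryu \cite[Theorem 2.3]{DR25}. They localize the equation by commutator estimates and control the tails by a new maximal operator, which they bound using a theorem of Duoandikoetxea and Rubio de Francia \cite{DRdF86}. A parabolic Sobolev embedding and the ``crawling of ink spots'' lemma then raise the exponent in finitely many steps, starting from $p=2$. The range $p<2$ follows by duality.

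Our contribution is a proof of the full theorem that needs none of these steps. Put $A:=(-\Delta)^{\sigma/2}$, take $\kappa>0$, and add $\kappa Au$ to both sides of \eqref{eq}. This gives
\begin{equation}\label{idea}
\kappa Au=S_\kappa(\kappa Au+f),\qquad S_\kappa:=\kappa A(\partial_t-L_t+\lambda+\kappa A)^{-1}.
\end{equation}
The operator $S_\kappa$ is an average of isometric copies of $\kappa A(\partial_t+\lambda+\kappa A)^{-1}$, so it is bounded on every $L_q$, $1<q<\infty$, \emph{uniformly in $\kappa$}. On $L_2$ its norm is $O(\kappa)$ by Plancherel's theorem. Hence its norm on $L_p$ is at most $1/2$ for small $\kappa$, and \eqref{idea} yields $\kappa\|Au\|_p\le\|f\|_p$. The continuity of $L_t$ comes from the time-independent version of this argument, with $\kappa$ large. As a by-product, the constant in the estimate of $Au$ does not depend on the upper bound for $\nu_t$.

The two devices used here are known separately. Random translations were used for nonlocal equations by Zhang \cite{Z13} and were developed systematically by Krylov and Priola \cite{KP17}, who trace them to Krylov's work on stochastic PDEs; see also \cite{KKK19}. They transfer estimates from a model operator to any operator whose L\'evy measure dominates that of the model. This does not apply directly to \eqref{atomic}, which dominates no nonzero stable measure. Obtaining a contraction on $L_p$ by interpolation from $L_2$ is also a classical idea; see, for instance, Meyers \cite{M63}. What appears to be new is that the missing domination can be created artificially and then removed by interpolation, for every $p\in(1,\infty)$.

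Section \ref{sec2} contains the assumptions and the statements. The main result, Theorem \ref{main}, is proved in Section \ref{sec3}, using three routine lemmas proved in Appendix \ref{secA}. For completeness, Section \ref{sec4} gives a separate short proof of the one-dimensional weighted theorem of \cite{DR25}. That section is not needed for Theorem \ref{main}.

We close with some notation. Functions are complex-valued, and $B_r:=\{|x|<r\}$. We write $\|\cdot\|_p$ for the $L_p$ norm and $(\cdot,\cdot)$ for the $L_2$ inner product, over $\bR^d$ for functions of $x$ and over $\bR^d_T$ for functions of $(t,x)$. The operator norm on $L_2$ is $\|\cdot\|_{2\to2}$. The Fourier transform in $x$ is $\cF[v](\xi)=\widehat v(\xi)=\int e^{-i\xi\cdot x}v(x)\,dx$, and $b(D)v:=\cF^{-1}[b\widehat v]$. The constant $N$ may change from line to line.

\section{Main results}\label{sec2}

Let $\nu_t$, $t\in\bR$, be L\'evy measures, so that $\nu_t(\{0\})=0$ and $\min\{1,|y|^2\}$ is $\nu_t$-integrable. The hypotheses below are those of \cite{DR25}.

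\begin{assumption}\label{levy}
There are constants $\Lambda\ge1$ and $N_0>0$ with the following properties.
\begin{enumerate}[(i)]
\item The function $t\mapsto\nu_t(B)$ is measurable for every Borel set $B$.
\item $\nu_t(B_r^c)\le\Lambda r^{-\sigma}$ for all $t$ and $r>0$.
\item If $\sigma=1$, then $\int_{r_1\le|y|\le r_2}y\,\nu_t(dy)=0$ for all $t$ and $0<r_1<r_2$.
\item $\int_{|\xi\cdot y|\le1}|\xi\cdot y|^2\,\nu_t(dy)\ge N_0|\xi|^\sigma$ for all $t$ and $\xi\in\bR^d$.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{upper}
Conditions (i)--(iii) of Assumption \ref{levy} hold.
\end{assumption}

We denote by $\cL_t$ a second operator of the form \eqref{op}, with its own family of measures. Let $H^\sigma_p$ be the Bessel potential space on $\bR^d$, with norm $\|(1-\Delta)^{\sigma/2}v\|_p$. Recall from \cite[Chapter V]{S70} that, for $p\in(1,\infty)$, the space $C_c^\infty(\bR^d)$ is dense in $H^\sigma_p$, that $W^2_p\subset H^\sigma_p$, and that
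\begin{equation}\label{norms}
\|v\|_{H^\sigma_p}\approx\|v\|_p+\|Av\|_p,\qquad \|\nabla v\|_p\approx\|(-\Delta)^{1/2}v\|_p.
\end{equation}
Let $\bH^\sigma_p(T)$ be the Banach space with norm $\|u\|_{L_p((0,T);H^\sigma_p)}+\|\partial_tu\|_p$, and let $\bH^\sigma_{p,0}(T)$ be the closure in it of
\[
\cD:=\{u\in C_c^\infty([0,T]\times\bR^d):u(0,\cdot)=0\}.
\]

\begin{theorem}[Dong and Ryu {\cite[Theorem 2.3]{DR25}}]\label{main}
Fix $d\ge1$, $\sigma\in(0,2)$, $p\in(1,\infty)$, $T\in(0,\infty)$, and $\lambda\ge0$. Let $L_t$ satisfy Assumption \ref{levy}, and let $\cL_t$ satisfy Assumption \ref{upper}. Then the following hold with $N=N(d,p,\sigma,\Lambda,N_0)$.

$(i)$ For every $t$, both $L_t$ and $\cL_t$ map $H^\sigma_p$ continuously into $L_p(\bR^d)$, and
\begin{equation}\label{compare}
\|\cL_tv\|_p\le N\|L_tv\|_p,\qquad v\in H^\sigma_p.
\end{equation}

$(ii)$ Every solution $u\in\bH^\sigma_{p,0}(T)$ of \eqref{eq} satisfies
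\begin{equation}\label{apriori}
\|\partial_tu\|_p+\|\cL_tu\|_p+\lambda\|u\|_p\le N\|f\|_p.
\end{equation}

$(iii)$ For every $f\in L_p(\bR^d_T)$, problem \eqref{eq} has exactly one solution in $\bH^\sigma_{p,0}(T)$.

If $\sigma=1$, then $\nabla$ may replace either operator in \eqref{compare}, and it may replace $\cL_t$ in \eqref{apriori}.
\end{theorem}

To state the weighted result, recall that a weight $w$ on $\bR$ belongs to $A_p$ if
\[
[w]_{A_p}:=\sup_J\Big(\frac1{|J|}\int_Jw\Big)\Big(\frac1{|J|}\int_Jw^{-1/(p-1)}\Big)^{p-1}<\infty,
\]
where $J$ runs over bounded intervals. Put $L_{p,w}:=L_p(\bR,w\,dx)$, with norm $\|\cdot\|_{p,w}$, and $L_{q,p,\omega}:=L_q((0,T),\omega_1dt;L_{p,\omega_2})$. The spaces $H^\sigma_{p,\omega_2}$ and $\bH^\sigma_{q,p,\omega,0}(T)$ are defined as above, with these norms in place of the unweighted ones.

\begin{theorem}[Dong and Ryu {\cite[Theorem 2.4]{DR25}}]\label{weighted}
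Let $d=1$, $\sigma\in(1,2)$, $p,q\in(1,\infty)$, and $[\omega_1]_{A_q},[\omega_2]_{A_p}\le K_0$. Then Theorem \ref{main} remains true with $L_{p,\omega_2}$, $H^\sigma_{p,\omega_2}$, $L_{q,p,\omega}$, and $\bH^\sigma_{q,p,\omega,0}(T)$ in place of $L_p(\bR^d)$, $H^\sigma_p$, $L_p(\bR^d_T)$, and $\bH^\sigma_{p,0}(T)$, and with $N=N(p,q,\sigma,\Lambda,N_0,K_0)$.
\end{theorem}

\begin{remark}
The proof of Theorem \ref{main} gives more precise constants. With $N=N(d,p,\sigma)$, we have
\[
\|\cL_tv\|_p\le N\Lambda\|Av\|_p,\qquad N_0\|Av\|_p\le N\|L_tv\|_p,\qquad N_0\|Au\|_p\le N\|f\|_p .
\]
\end{remark}

\begin{remark}
As usual, the operators are defined on $H^\sigma_p$ by continuous extension from $C_c^\infty(\bR^d)$. The extension is also the $L_p$ limit, as $\varepsilon\downarrow0$, of the integrals \eqref{op} taken over $|y|>\varepsilon$. Indeed, the truncated measures satisfy Assumption \ref{upper} with the same $\Lambda$. Thus the truncated operators are uniformly bounded from $H^\sigma_p$ to $L_p$, and they converge on $C_c^\infty(\bR^d)$.
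\end{remark}

\section{Solvability in unweighted spaces}\label{sec3}

In Sections \ref{sec31} and \ref{sec32}, the operator $L_t$ is only required to satisfy Assumption \ref{upper}, so that the results apply to $\cL_t$ as well. Its symbol is
\[
m(t,\xi):=\int_{\bR^d}\big(e^{i\xi\cdot y}-1-i\xi\cdot y^{(\sigma)}\big)\,\nu_t(dy).
\]
By Lemma \ref{lemsymbol},
\begin{equation}\label{symbol}
c|\xi|^\sigma\le-\Re m(t,\xi)\le|m(t,\xi)|\le K|\xi|^\sigma,
\end{equation}
where $K=N(\sigma)\Lambda$, and where $c:=N_0/3$ under Assumption \ref{levy} and $c:=0$ otherwise. By Lemma \ref{lemprocess}, there is an $\bR^d$-valued process $X_t$ with right-continuous paths such that
\begin{equation}\label{process}
\bE e^{i\xi\cdot(X_t-X_s)}=\varphi_{s,t}(\xi):=\exp\Big(\int_s^tm(r,\xi)\,dr\Big),\qquad 0\le s\le t.
\end{equation}

\subsection{Estimates in $L_2$}\label{sec31}

Let $\kappa>0$, and fix a time $t_0$. For $f\in L_2(\bR^d_T)$ and $v\in L_2(\bR^d)$, define
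\begin{align*}
\widehat{S_\kappa f}(t,\xi)&:=\int_0^t\kappa|\xi|^\sigma e^{-(\lambda+\kappa|\xi|^\sigma)(t-s)}\varphi_{s,t}(\xi)\widehat f(s,\xi)\,ds,\\
\widehat{M_\kappa v}(\xi)&:=\frac{\kappa|\xi|^\sigma}{\kappa|\xi|^\sigma-m(t_0,\xi)}\,\widehat v(\xi).
\end{align*}
If $u\in\cD$ solves \eqref{eq}, then
\[
\partial_t\widehat u=(m-\lambda-\kappa|\xi|^\sigma)\widehat u+\big(\kappa|\xi|^\sigma\widehat u+\widehat f\,\big),\qquad \widehat u(0,\cdot)=0.
\]
Solving this ordinary differential equation, we find that
\begin{equation}\label{idS}
\kappa Au=S_\kappa(\kappa Au+f).
\end{equation}
For $v\in C_c^\infty(\bR^d)$, the definition of $M_\kappa$ gives
\begin{align}
\kappa Av&=M_\kappa(\kappa Av-L_{t_0}v),\label{idM}\\
-L_{t_0}v&=(1-M_\kappa)(\kappa Av-L_{t_0}v).\label{idM2}
\end{align}

\begin{lemma}\label{lem2}
For every $\kappa>0$,
\[
\|S_\kappa\|_{2\to2}\le\frac\kappa{\kappa+c},\qquad
\|M_\kappa\|_{2\to2}\le\frac\kappa{\kappa+c},\qquad
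\|1-M_\kappa\|_{2\to2}\le\frac K\kappa.
\]
\end{lemma}

\begin{proof}
By \eqref{symbol}, the kernel defining $S_\kappa$ has modulus at most $\kappa|\xi|^\sigma e^{-(\kappa+c)|\xi|^\sigma(t-s)}$. Young's inequality in $t$ and Plancherel's theorem give the first bound. The other two follow from $\big|\kappa|\xi|^\sigma-m\big|\ge(\kappa+c)|\xi|^\sigma$ and $|m|\le K|\xi|^\sigma$.
\end{proof}

\subsection{Auxiliary results}\label{sec32}

Let $S^0_\kappa$ be the operator $S_\kappa$ with $\varphi_{s,t}$ replaced by $1$. It corresponds to the fractional heat equation, and for $q\in(1,\infty)$ it satisfies the classical estimate (see Lemma \ref{lemheat})
\begin{equation}\label{heat}
\|S^0_\kappa f\|_q\le C_q\|f\|_q,\qquad f\in L_2\cap L_q,\qquad C_q=C(d,\sigma,q).
\end{equation}
The constant does not depend on $\kappa$, $\lambda$, or $T$. The next lemma is the random translation argument of \cite{Z13,KP17}.

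\begin{lemma}\label{lemq}
For $\kappa>0$, $q\in(1,\infty)$, and $f,v\in L_2\cap L_q$,
\[
\|S_\kappa f\|_q\le C_q\|f\|_q,\qquad\|M_\kappa v\|_q\le C_q\|v\|_q.
\]
\end{lemma}

\begin{proof}
For each path of $X$, the map $Uf(t,x):=f(t,x+X_t)$ is an invertible isometry of $L_2(\bR^d_T)$ and of $L_q(\bR^d_T)$. Since $\widehat{Uf}=e^{i\xi\cdot X_t}\widehat f$,
\[
\cF[US^0_\kappa U^{-1}f](t,\xi)=\int_0^t\kappa|\xi|^\sigma e^{-(\lambda+\kappa|\xi|^\sigma)(t-s)}e^{i\xi\cdot(X_t-X_s)}\widehat f(s,\xi)\,ds.
\]
Let $g\in L_2\cap L_{q'}$, where $q'=q/(q-1)$. We pair this identity with $\widehat g$ and take expectations. Fubini's theorem applies, because $X$ is jointly measurable and the integral of the absolute value is at most $\|\widehat f\|_2\|\widehat g\|_2$ by Young's inequality. By \eqref{process} and \eqref{heat},
\begin{equation}\label{pair}
|(S_\kappa f,g)|=\big|\bE(US^0_\kappa U^{-1}f,g)\big|\le C_q\|f\|_q\|g\|_{q'}.
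\end{equation}
This proves the first estimate.

For the second, apply \eqref{pair} with $\lambda=0$, with the constant family $\nu_t\equiv\nu_{t_0}$, and with $f(t,x)=v(x)$ and $g(t,x)=w(x)$, where $w\in L_2\cap L_{q'}$. In this case
\[
\widehat{S_\kappa f}(t,\xi)=\big(1-e^{-t(\kappa|\xi|^\sigma-m(t_0,\xi))}\big)\widehat{M_\kappa v}(\xi).
\]
The right-hand side does not depend on $T$, and it tends to $\widehat{M_\kappa v}$ in $L_2(\bR^d)$ as $t\to\infty$. Since $\|f\|_q\|g\|_{q'}=T\|v\|_q\|w\|_{q'}$, we get
\[
|(M_\kappa v,w)|=\lim_{T\to\infty}T^{-1}|(S_\kappa f,g)|\le C_q\|v\|_q\|w\|_{q'}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemabsorb}
For every $p\in(1,\infty)$ there is $\delta=\delta(d,p,\sigma)>0$ with the following property. Let $R$ be one of the operators $S_\kappa$, $M_\kappa$, $1-M_\kappa$, and suppose that $\|R\|_{2\to2}\le\delta$. If $F,G\in L_2\cap L_p$ and $F=R(F+G)$, then $\|F\|_p\le\|G\|_p$.
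\end{lemma}

\begin{proof}
Choose $\theta\in(0,1)$ so close to $1$ that the number $q$ defined by $1/p=(1-\theta)/2+\theta/q$ lies in $(1,\infty)$. Define $\delta$ by
\[
\delta^{1-\theta}(1+C_q)^\theta=1/2.
\]
By Lemma \ref{lemq}, the norm of $R$ on $L_q$ is at most $1+C_q$. By the Riesz--Thorin theorem \cite[Theorem 1.3.4]{G14}, its norm on $L_p$ is at most $1/2$. Hence $\|F\|_p\le\frac12\|F\|_p+\frac12\|G\|_p$, and the claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Let $c=N_0/3$, and take $\delta$ from Lemma \ref{lemabsorb}. Each time we use that lemma, the bound $\|R\|_{2\to2}\le\delta$ comes from Lemma \ref{lem2}, and $F,G\in L_2\cap L_p$ by \eqref{norms} and \eqref{crude}.

$(i)$ Fix $t_0$ and $v\in C_c^\infty(\bR^d)$. We apply Lemma \ref{lemabsorb} to the identity \eqref{idM2}, written for $\cL_{t_0}$, with $\kappa=K/\delta$. This gives
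\begin{equation}\label{up}
\|\cL_{t_0}v\|_p\le K\delta^{-1}\|Av\|_p.
\end{equation}
In particular, the same bound holds for $L_{t_0}$. Next we apply the lemma to \eqref{idM} with $\kappa=c\delta$, and get
\begin{equation}\label{low}
c\delta\|Av\|_p\le\|L_{t_0}v\|_p.
\end{equation}
By \eqref{up} and \eqref{norms}, both operators extend continuously to $H^\sigma_p$, and \eqref{up} and \eqref{low} remain valid there. Together they give \eqref{compare}.

$(ii)$ By \eqref{up}, the operators $L_t$ and $\cL_t$ are bounded from $\bH^\sigma_{p,0}(T)$ to $L_p(\bR^d_T)$, so we may assume that $u\in\cD$. Lemma \ref{lemabsorb}, applied to \eqref{idS} with $\kappa=c\delta$, gives
\begin{equation}\label{Au}
c\delta\|Au\|_p\le\|f\|_p.
\end{equation}
Solving $\partial_t\widehat u=(m-\lambda)\widehat u+\widehat f$ and using \eqref{process}, we also have $u=\cG f$, where
\begin{equation}\label{duhamel}
\begin{aligned}
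\cG f(t,x):={}&\int_0^te^{-\lambda(t-s)}\varphi_{s,t}(D)f(s,x)\,ds\\
={}&\int_0^te^{-\lambda(t-s)}\,\bE f(s,x+X_t-X_s)\,ds.
\end{aligned}
\end{equation}
Thus $\|u(t,\cdot)\|_p\le\int_0^te^{-\lambda(t-s)}\|f(s,\cdot)\|_p\,ds$, and Young's inequality yields
\begin{equation}\label{zero}
\lambda\|u\|_p\le\|f\|_p,\qquad\|u\|_p\le T\|f\|_p.
\end{equation}
Now \eqref{up} and \eqref{Au} bound $\cL_tu$ and $L_tu$, and the equation then bounds $\partial_tu$. This proves \eqref{apriori}.

$(iii)$ By \eqref{apriori}, \eqref{Au}, and \eqref{zero}, the bounded operator
\[
\partial_t-L_t+\lambda:\bH^\sigma_{p,0}(T)\to L_p(\bR^d_T)
\]
is bounded from below. It is therefore injective and has closed range. It remains to check that the range contains every $f\in C_c^\infty(\bR^d_T)$.

For such $f$, put $u:=\cG f$ and $h:=L_tu-\lambda u+f$. Since $D_x^\alpha u=\cG D_x^\alpha f$, each spatial derivative of $u$ is bounded in $L_2\cap L_p$ uniformly in $t$. By \eqref{crude}, the same is true of $h$. Taking the Fourier transform in \eqref{duhamel} shows that $u(t)=\int_0^th(s)\,ds$. Choose $h_n\in C_c^\infty(\bR^d_T)$ converging to $h$ in $L_p((0,T);H^\sigma_p)$. The functions $\int_0^th_n(s)\,ds$ belong to $\cD$ and converge to $u$ in $\bH^\sigma_p(T)$. Hence $u\in\bH^\sigma_{p,0}(T)$, and $u$ solves \eqref{eq}.

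Finally, if $\sigma=1$, then $\|\nabla v\|_p\approx\|Av\|_p$ by \eqref{norms}. The assertions about $\nabla$ thus follow from \eqref{up}, \eqref{low}, and \eqref{Au}.
\end{proof}

\section{The one-dimensional case in weighted spaces}\label{sec4}

Here $d=1$ and $\sigma\in(1,2)$. Translations do not preserve weighted norms, but the symbol is now differentiable, and Littlewood--Paley theory applies directly. Indeed, by \eqref{moments} with $r=1/|\xi|$,
\begin{equation}\label{dm}
|\xi\,\partial_\xi m(t,\xi)|\le\int_\bR\min\{|\xi y|^2,2|\xi y|\}\,\nu_t(dy)\le N|\xi|^\sigma.
\end{equation}
Under Assumption \ref{levy}, this and \eqref{symbol} give
\begin{equation}\label{dphi}
|\varphi_{s,t}(\xi)|+|\xi\varphi_{s,t}'(\xi)|\le Ne^{-c|\xi|^\sigma(t-s)/2}.
\end{equation}

Let $I$ run over the dyadic intervals $\pm(2^j,2^{j+1})$, $j\in\bZ$, and write $|g_I|_{\ell_2}:=(\sum_I|g_I|^2)^{1/2}$. For an interval $J$, put $\Pi_J:=1_J(D)$. We use three classical facts. In each of them $p\in(1,\infty)$, $w\in A_p$, and the constants depend on $w$ only through an upper bound for $[w]_{A_p}$.
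\begin{enumerate}[(a)]
\item (Kurtz \cite[Theorems 1 and 2]{K80}.) Let $v\in L_2\cap L_{p,w}$. Then $\|v\|_{p,w}\approx\||\Pi_Iv|_{\ell_2}\|_{p,w}$. If $\sup|b|$ and the variation of $b$ on every $I$ are at most $1$, then $\|b(D)v\|_{p,w}\le N\|v\|_{p,w}$. This applies in particular if $|b|+|\xi b'|\le1$.
\item (Muckenhoupt; see \cite[Theorem 7.1.9]{G14}.) The Hardy--Littlewood maximal operator $\bM$ is bounded on $L_{p,w}$.
\item (Rubio de Francia; see \cite[Theorem 3.1]{D11}.) If a pair of functions satisfies $\|F\|_{p,w}\le N\|G\|_{p,w}$ for one $p$ and all $w\in A_p$, then it satisfies such an inequality for every $p$ and all $w\in A_p$.
\end{enumerate}

For $I=(\alpha,\beta)$, set
\[
V_Iv:=|\Pi_Iv|+\frac1{|I|}\int_I|\Pi_{(\eta,\beta)}v|\,d\eta.
\]
If $b\in C^1(\overline I)$, then $b(\xi)=b(\alpha)+\int_Ib'(\eta)1_{\eta<\xi}\,d\eta$ on $I$. Since $|I|\le|\xi|$ on $I$, it follows that
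\begin{equation}\label{pointwise}
|b(D)\Pi_Iv|\le\sup_I\big(|b|+|\xi b'|\big)\,V_Iv.
\end{equation}
Moreover,
\begin{equation}\label{square}
\||V_Iv|_{\ell_2}\|_{p,w}\le N\|v\|_{p,w},\qquad
\||\bM g_I|_{\ell_2}\|_{p,w}\le N\||g_I|_{\ell_2}\|_{p,w}.
\end{equation}
By (c), it suffices to check \eqref{square} for $p=2$. There the second inequality follows from (b). The first follows from (a), which gives both $\|V_Iv\|_{2,w}\le N\|\Pi_Iv\|_{2,w}$ and $\sum_I\|\Pi_Iv\|_{2,w}^2\le N\|v\|_{2,w}^2$.

\begin{proof}[Proof of Theorem \ref{weighted}]
$(i)$ Let $\widetilde m$ be the symbol of $\cL_t$. By \eqref{symbol} and \eqref{dm}, the functions $\widetilde m/|\xi|^\sigma$ and $|\xi|^\sigma/m$ satisfy $|b|+|\xi b'|\le N$, as does $|\xi|^\sigma(1+\xi^2)^{-\sigma/2}$. Thus (a) gives
\begin{equation}\label{wcompare}
\|\cL_tv\|_{p,\omega_2}\le N\|Av\|_{p,\omega_2}\le N\min\big\{\|L_tv\|_{p,\omega_2},\|v\|_{H^\sigma_{p,\omega_2}}\big\}
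\end{equation}
for $v\in H^\sigma_2\cap H^\sigma_{p,\omega_2}$, and by density for all $v\in H^\sigma_{p,\omega_2}$.

$(ii)$ We may assume that $u\in\cD$, so that $u=\cG f$. Extend all functions by zero for $t\notin(0,T)$, and let $\bM_t$ be the maximal operator in $t$. By \eqref{dphi} and \eqref{pointwise} with $b=|\xi|^\sigma\varphi_{s,t}$,
\[
|\Pi_IAu(t,x)|\le N\int_0^t|I|^\sigma e^{-c|I|^\sigma(t-s)/2}V_If(s,x)\,ds\le N\bM_t(V_If)(t,x).
\]
If $q=p$, we may integrate in $t$ and $x$ in either order. Hence, in the norm of $L_{p,p,\omega}$, (a) and \eqref{square} give
\[
\|Au\|\le N\||\bM_tV_If|_{\ell_2}\|\le N\||V_If|_{\ell_2}\|\le N\|f\|.
\]
Applying (c) in the variable $t$ to the pair $\|Au(t,\cdot)\|_{p,\omega_2}$, $\|f(t,\cdot)\|_{p,\omega_2}$, we obtain this estimate in $L_{q,p,\omega}$ for every $q$. Then \eqref{wcompare} bounds $\cL_tu$ and $L_tu$. Since $\partial_tu+\lambda u=g:=L_tu+f$,
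\[
\|u(t,\cdot)\|_{p,\omega_2}\le\int_0^te^{-\lambda(t-s)}\|g(s,\cdot)\|_{p,\omega_2}\,ds
\le N\min\{T,\lambda^{-1}\}\,\bM_t\big(\|g\|_{p,\omega_2}\big)(t).
\]
By (b), this bounds $\lambda u$ and $T^{-1}u$. The equation then bounds $\partial_tu$.

$(iii)$ By \eqref{dphi} and (a), the operators $\varphi_{s,t}(D)$ are uniformly bounded on $L_{p,\omega_2}$. Thus, for $f\in C_c^\infty(\bR^1_T)$ and $u=\cG f$, the functions $(1-\Delta)^{k\sigma/2}u(t,\cdot)$, $k=0,1,2$, are bounded in $L_2\cap L_{p,\omega_2}$ uniformly in $t$. By \eqref{wcompare}, $h=L_tu-\lambda u+f$ is bounded in $H^\sigma_{p,\omega_2}$ uniformly in $t$. The proof now ends as that of Theorem \ref{main} $(iii)$, with $h_n\to h$ in $L_q((0,T),\omega_1dt;H^\sigma_{p,\omega_2})$.
\end{proof}

\appendix

\section{Routine lemmas}\label{secA}

The facts in this appendix are standard, and we include their proofs for completeness. The moment and symbol bounds also appear in \cite[Appendix A]{DR25}.

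\begin{lemma}\label{lemsymbol}
Under Assumption \ref{upper}, the bounds \eqref{symbol} hold, and
\begin{equation}\label{crude}
\|L_tv\|_p\le N(d,\sigma,\Lambda)\|v\|_{W^2_p},\qquad 1<p<\infty.
\end{equation}
Moreover, $a_t:=\int_{\bR^d}(y1_{|y|\le1}-y^{(\sigma)})\,\nu_t(dy)$ is a bounded function of $t$.
\end{lemma}

\begin{proof}
Let $(\beta,\gamma)$ be $(1,0)$, $(2,0)$, or $(2,1)$ according as $\sigma<1$, $\sigma=1$, or $\sigma>1$. Put $\rho(y):=\min\{|y|^\beta,|y|^\gamma\}$. Since $\gamma<\sigma<\beta$, summing over the annuli $2^{k-1}r\le|y|<2^kr$ gives
\begin{equation}\label{moments}
\int_{\bR^d}\rho(y/r)\,\nu_t(dy)\le\sum_{k\in\bZ}\min\{2^{k\beta},2^{k\gamma}\}\,\Lambda(2^{k-1}r)^{-\sigma}=N(\sigma)\Lambda r^{-\sigma}.
\end{equation}
By Taylor's formula,
\[
\|v(\cdot+y)-v-y^{(\sigma)}\cdot\nabla v\|_p\le N\rho(y)\|v\|_{W^2_p}.
\]
Also, $|y1_{|y|\le1}-y^{(\sigma)}|\le\rho(y)$. Thus \eqref{moments} with $r=1$ yields \eqref{crude} and the boundedness of $a_t$.

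Now let $\xi\ne0$ and $r=1/|\xi|$. If $\sigma=1$, the cancellation condition allows us to replace $y^{(\sigma)}$ by $y1_{|y|\le r}$ in the definition of $m$. In all three cases the integrand then has modulus at most $2\rho(y/r)$, and \eqref{moments} gives $|m|\le K|\xi|^\sigma$. Finally,
\[
-\Re m(t,\xi)=\int_{\bR^d}\big(1-\cos(\xi\cdot y)\big)\,\nu_t(dy)\ge\frac13\int_{|\xi\cdot y|\le1}|\xi\cdot y|^2\,\nu_t(dy)\ge c|\xi|^\sigma.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemprocess}
Under Assumption \ref{upper}, there is a process with right-continuous paths satisfying \eqref{process}.
\end{lemma}

\begin{proof}
We use the existence theorem for additive processes \cite[Theorems 9.8 and 11.5]{Sato}. Let $n_t$, $t\ge0$, be a nondecreasing family of L\'evy measures, and let $z_t\in\bR^d$, with $n_0=0$ and $z_0=0$. Suppose that $z_t$ is continuous in $t$, and that so is $n_t(B)$ for every Borel set $B$ at positive distance from the origin. The theorem provides a process with independent increments and right-continuous paths such that
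\[
\bE e^{i\xi\cdot X_t}=\exp\Big(i\xi\cdot z_t+\int_{\bR^d}\big(e^{i\xi\cdot y}-1-i\xi\cdot y1_{|y|\le1}\big)\,n_t(dy)\Big).
\]
By Assumption \ref{upper} and Lemma \ref{lemsymbol}, we may take $n_t=\int_0^t\nu_s\,ds$ and $z_t=\int_0^ta_s\,ds$. Then $\bE e^{i\xi\cdot X_t}=\varphi_{0,t}(\xi)$. By independence, $X_t-X_s$ has characteristic function $\varphi_{0,t}/\varphi_{0,s}=\varphi_{s,t}$.
\end{proof}

\begin{lemma}\label{lemheat}
Estimate \eqref{heat} holds for all $q\in(1,\infty)$, $\kappa>0$, $\lambda\ge0$, and $T>0$.
\end{lemma}

\begin{proof}
We use the Marcinkiewicz multiplier theorem \cite[Corollary 6.2.5]{G14}: if $b$ is smooth off the coordinate hyperplanes of $\bR^n$ and $|\zeta^\alpha D^\alpha b(\zeta)|\le B$ there for all $|\alpha|\le n$, then $b$ is a Fourier multiplier on $L_q(\bR^n)$ of norm at most $N(n,q)B$.

Extend $f$ by zero to $\bR^{1+d}$. Then $S^0_\kappa f$ is obtained by applying to $f$ the multiplier
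\[
b(\tau,\xi):=\frac{\kappa|\xi|^\sigma}{i\tau+\lambda+\kappa|\xi|^\sigma}
\]
and restricting to $\bR^d_T$. The functions $b$, $g:=i\tau/(i\tau+\lambda+\kappa|\xi|^\sigma)$, and $r_j:=\xi_j^2/|\xi|^2$ have modulus at most $1$, and
\begin{gather*}
\tau\partial_\tau b=-bg,\qquad\tau\partial_\tau g=g(1-g),\\
\xi_j\partial_{\xi_j}b=\sigma r_jb(1-b),\qquad\xi_j\partial_{\xi_j}g=-\sigma r_jbg,\qquad\xi_j\partial_{\xi_j}r_k=2r_k(\delta_{jk}-r_j).
\end{gather*}
Hence, with $\zeta=(\tau,\xi)$, each $\zeta^\alpha D^\alpha b$ is a polynomial in $b,g,r_1,\dots,r_d$ whose coefficients depend only on $\alpha$ and $\sigma$. The theorem therefore applies with $B=B(d,\sigma)$.
\end{proof}

\end{document}
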